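\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\cH}{\mathcal H}\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}\newcommand{\fF}{\mathfrak F}
\newcommand{\fc}{\mathfrak c}\newcommand{\eps}{\varepsilon}
\newcommand{\us}{\underline s}\newcommand{\uj}{\underline j}
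\newcommand{\bx}{{\bf x}}

\title{Adiabatic Evolution of Thermal Many-Body States,\\
Uniformly in the Driving Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study lattice fermions prepared in a Gibbs state at temperature $T$ and
driven at rate $\eta$ by a weak extensive perturbation. The known adiabatic
theorem for this problem requires $T\ll\eta^{d+2}$. Under the same hypothesis
on Euclidean correlations, we prove an adiabatic theorem with no relation
between $T$ and $\eta$, uniformly in the volume. It holds on average over the
sites, and at every site if the model is translation invariant. For weakly
interacting gapped fermions the error is $O(\eta+e^{-c/T})$. Without
translation invariance, we prove the adiabatic theorem for these models at
every site as long as $\eta\ge e^{-c/T}$, and we construct examples in which
it fails at one site for $\eta\le e^{-C/T}$. The main tool is a complex
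interpolation between real-time and Euclidean propagators, which bounds
time-averaged deviations from equilibrium linearly by the relative entropy.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Adiabatic dynamics at positive temperature.}
A slowly driven quantum system is expected to follow its instantaneous
equilibrium state. For a gapped ground state this is the adiabatic theorem
\cite{Ka}. A version for local observables, with constants independent of the
volume, was proved in \cite{BdRF,MT}. This paper is about thermal states. Let
$\cH$ and $\cP$ be finite-range operators on a $d$-dimensional lattice of side
$L$, and consider
\begin{equation}\label{eq:vN}
i\partial_t\rho(t)=[\cH+\eps g(\eta t)\cP,\rho(t)],\qquad
\rho(-\infty)=\rho_\beta,\qquad t\le0,
\end{equation}
where $\rho_\beta$ is the Gibbs state of $\cH$ at temperature $T=1/\beta$. For
a local observable $\cO_X$, let $\delta\cO_X(t)$ be the difference between its
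expectations in $\rho(t)$ and in the instantaneous Gibbs state.

Greenblatt, Lange, Marcelli and Porta \cite[Theorem 3.7]{GLMP} assumed an
integrability bound on the Euclidean cumulants of $\rho_\beta$. For small
$\eps$, $\eta\le1$ and a class of analytic switch functions $g$ they proved,
uniformly in $L$, that
\begin{equation}\label{eq:old}
|\delta\cO_X(t)|\le C|\eps|\Big(\eta+\frac{T}{\eta^{d+2}}\Big).
\end{equation}
Henheik, Lemm and Wessel \cite{HLW} then obtained response theory to all
orders for a class of weakly interacting spin systems. Their condition is
$T\lesssim\eta^{d/(1-\alpha)}$ with any $\alpha\in(0,1)$, and it improves for
models with slow propagation. Neither result allows $\eta\to0$ at fixed $T>0$.
Some thermal error has to survive this limit: by Jak\v{s}i\'c, Pillet and
Tauber \cite{JPT}, an exact adiabatic theorem forces the entropy density of
the instantaneous Gibbs states to be constant. The question is whether the
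error is small at low temperature \emph{however slow the driving}.

\paragraph{Our result.}
The answer is yes for translation-invariant models, yes on average over the
sites for all models, and in general no for an individual site.
\begin{enumerate}
\item Under the hypothesis of \cite{GLMP}, and for all $\eta,T,L$, the spatial
average of $|\delta\cO_X(t)|$ is at most $C|\eps|\sqrt{\eta+T}$
(Theorem~\ref{thm:main}). The bound becomes $C|\eps|(\eta+T)$ after a time
average, or without one if the cumulants have a second moment. For
translation-invariant models these bounds hold at every site. The switch
function need not be analytic.
\item For weakly interacting gapped fermions the averaged error is at most
$C(|\eps|\eta+e^{-c/T})$ (Theorem~\ref{thm:gap}). Neither term can be dropped.
\item At an individual site of a general model, with $g(t)=e^t$, the
temperature range of \eqref{eq:old} extends to $T\lesssim\eta/|\log\eta|$
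under the hypothesis of \cite{GLMP} (Theorem~\ref{thm:site}). It extends to
$T\lesssim1/|\log\eta|$ for weakly interacting gapped fermions
(Theorem~\ref{thm:gap}).
\item The last range is optimal up to a constant. For $\eta\le e^{-C/T}$ there
are two-dimensional gapped models with $\delta\cO_X(0)\ge1/2$ at one site
(Theorem~\ref{thm:counter}).
\end{enumerate}

\paragraph{Ideas of the proof.}
We do not expand the dynamics in $\eps$. As in Yau's relative entropy method
\cite{Yau}, we follow the excess free energy $\cD(t)$ of $\rho(t)$. It obeys
the balance equation $\dot\cD=\eps\eta g'\,\delta\cP$, which is also the
starting point of \cite{JPT}. Equilibrium thermodynamics bounds $\delta\cP$ by
$\sqrt{\cD}$, and this is too weak to keep $\cD$ small. We show that a time
average of $\delta\cP$ is bounded \emph{linearly} in $\cD$, up to a small
error. This plays the role of the relative form bounds known for
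frustration-free Hamiltonians \cite{BH,MZ}, but it needs no spectral gap.

To prove it, we embed the physical propagator in a holomorphic family of
operators on a plane domain. On one boundary segment the family is Euclidean,
and the cumulant bound applies. On the rest of the boundary H\"older's
inequality suffices. The maximum principle then bounds the normal derivative
at the physical point, and this derivative is the desired inequality. The
argument is a form of Stein interpolation \cite{St}. Obtaining entropy
inequalities by differentiating such bounds is a familiar device, see
\cite{SBT}.

The estimates at individual sites use the Wick rotation of \cite{GLMP} with a
better approximation of the switch function. In the gapped case we also
compare the Gibbs state with the ground state, following the strategy of
\cite{HLW}. The counterexample is a heat pump built from Landau--Zener
transitions.

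\paragraph{Structure of the paper.}
Section~\ref{sec:model} defines the model and Section~\ref{sec:main} states
the results. The main theorem is proved in Section~\ref{sec:proof}.
Section~\ref{sec:site} treats individual sites and gapped models, and
Section~\ref{sec:counter} contains the counterexample. The appendices prove an
approximation lemma and a weighted form of the cluster expansion bound.

\section{The model}\label{sec:model}

\subsection{Lattice fermions}
Let $\Lambda_L=(\mathbb Z/L\mathbb Z)^d\times\{1,\dots,M\}$, with distances
measured in the first factor. We write $a_\bx,a^*_\bx$ for the fermionic
operators, $n_\bx=a_\bx^*a_\bx$ and $\mathcal N=\sum_\bx n_\bx$. For
$X\subseteq\Lambda_L$, let $\mathcal A_X$ be the algebra of polynomials in
$a_\bx,a_\bx^*$, $\bx\in X$, that commute with $\mathcal N$. Fix $S,R>0$. We
denote by $\fF$ the set of sums
\[
\cO=\sum_{X}\cO_X,\qquad \cO_X=\cO_X^*\in\mathcal A_X,\qquad\|\cO_X\|\le S,
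\qquad \cO_X=0\ \text{ if }\operatorname{diam}X>R .
\]
A \emph{local observable} is a single term $\cO_X$ of this kind. All states
below commute with $\mathcal N$, so nothing is lost by considering only
gauge-invariant observables.

\subsection{Dynamics}
\paragraph{Hamiltonian and Gibbs states.}
Let $\cH,\cP\in\fF$ and $\cH(\eta t)=\cH+\eps g(\eta t)\cP$. The chemical
potential is included in $\cH$, which does not affect \eqref{eq:vN}. Let
$\rho_\beta$ and $\rho_{\beta,t}$ be the Gibbs states of $\cH$ and
$\cH(\eta t)$, with expectations $\langle\cdot\rangle_\beta$ and
$\langle\cdot\rangle_{\beta,t}$. The value $\beta=\infty$ denotes the limit at
fixed $L$. For the solution of \eqref{eq:vN} we set
\begin{equation}\label{eq:D}
\delta\cO(t)=\Tr\cO\rho(t)-\langle\cO\rangle_{\beta,t},\qquad
\cD(t)=\frac1\beta\Tr\rho(t)\big(\log\rho(t)-\log\rho_{\beta,t}\big)\ge0 .
\end{equation}

We call $\cH$ \emph{gapped and weakly interacting} if
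$\cH=\sum a_\bx^*H(\bx;{\bf y})a_{\bf y}+\lambda\cV$, where the quadratic part
and $\cV$ belong to $\fF$, the spectrum of $H$ is at distance at least
$\Delta>0$ from zero, and $|\lambda|\le\lambda_0$. Here
$\lambda_0=\lambda_0(\Delta,S,R,M,d)$ is small.

\paragraph{Euclidean correlation functions.}
Let $\gamma_s(\cO)=e^{s\cH}\cO e^{-s\cH}$. The symbol ${\bf T}$ orders
products with later times to the left, and semicolons denote cumulants. The
functions
$\langle{\bf T}\gamma_{s_1}(\cO_1);\cdots;\gamma_{s_n}(\cO_n)\rangle_\beta$
extend $\beta$-periodically in each time and are invariant under a common
shift of the times \cite[Appendix B]{GLMP}. We write $|s|_\beta$ for the
distance from $s$ to $\beta\mathbb Z$, and $|\us|_\beta=\sum_i|s_i|_\beta$.

\paragraph{Locality.}
Section~\ref{sec:site} uses two standard consequences of the Lieb--Robinson
bound \cite{BP,NSY}. Let $\rho_1,\rho_2$ evolve with $\cH+\eps g_j(t)\cP$,
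where $g_1,g_2$ are real, bounded and integrable, from the same stationary
state at $t=-\infty$. Then
\begin{equation}\label{eq:LR}
|\Tr\cO_X(\rho_1(t)-\rho_2(t))|\le C|\eps|\int_{-\infty}^t
|g_1(s)-g_2(s)|\,(1+|t-s|^d)\,ds;
\end{equation}
see the proof of \cite[Proposition 4.1]{GLMP}. Next, let $\cU(t,s)$ be the
propagator and let $\ell\ge C(1+|t-s|)$. Then $\cU(t,s)^*\cO_X\cU(t,s)$ is
within $Ce^{-c\ell}$ of a gauge-invariant operator of norm at most $S$,
supported within distance $\ell$ of $X$.

\section{Main result}\label{sec:main}

The hypotheses depend on an exponent $q\in\{1,2\}$.

\begin{assumption}[Moments of the cumulants]\label{ass:E}
There is $\fc>0$ such that, for all $n\ge1$, all
$\cO^{(1)},\dots,\cO^{(n)}\in\fF$ and every local observable $\cO_X$,
\[
\int_{[0,\beta]^n}d\us\,(1+|\us|_\beta^q)\sum_{X_1,\dots,X_n}
\big|\langle{\bf T}\gamma_{s_1}(\cO^{(1)}_{X_1});\cdots;
\gamma_{s_n}(\cO^{(n)}_{X_n});\cO_X\rangle_\beta\big|\le\fc^nn!\,.
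\]
\end{assumption}

For $q=1$ this is \cite[Assumption 3.1]{GLMP}. The case $q=2$ appears in
\cite[Corollary 3.9]{GLMP}. For gapped weakly interacting Hamiltonians both
hold with $\fc$ independent of $\beta\ge1$ and $L$ (Appendix~\ref{app:tree}).

\begin{assumption}[Switch function]\label{ass:g}
The function $g$ is real and $C^1$ on $(-\infty,0]$, $g'$ is locally
absolutely continuous and, with $I_j=[-j-1,-j]$,
\[
\|g\|_{(q)}:=\sum_{j\ge0}\Big(\sup_{I_j}(|g|+|g'|)+\|g''\|_{L^q(I_j)}\Big)<\infty .
\]
\end{assumption}

This allows every $C^2$ function that vanishes near $-\infty$. It also allows
the Laplace transforms
\begin{equation}\label{eq:laplace}
g(t)=\int_{(0,\infty)}e^{\xi t}\,h(d\xi),\qquad
\int(\xi^{-d-1}+\xi)\,|h|(d\xi)<\infty,
\end{equation}
of real signed measures $h$, provided that $\int\xi^q|h|(d\xi)<\infty$.
For $q=1$ all switch functions of \cite{GLMP} are therefore included.

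Constants $C,c,\eps_0$ may depend on $d,M,S,R,\fc,g$, and on $\Delta$ for
gapped models. They have no further dependence on $\beta$, and none on
$\eta,\eps,L,t$ or the observable.

\begin{theorem}[Main result]\label{thm:main}
Let Assumptions \ref{ass:E} and \ref{ass:g} hold with $q\in\{1,2\}$. There are
$\eps_0,C>0$ such that, for $|\eps|\le\eps_0$, all $\eta>0$, all $t\le0$ and
all $\cO\in\fF$,
\begin{align}
L^{-d}\,\cD(t)&\le C\eps^2\Big(\eta+\frac1\beta\Big)^{q},\label{eq:m1}\\
L^{-d}\sum_X|\delta\cO_X(t)|&\le C|\eps|\Big(\eta+\frac1\beta\Big)^{q/2}.
\label{eq:m2}
\end{align}
Moreover, for every $t_*>0$,
\begin{equation}\label{eq:m3}
L^{-d}\sum_X\Big|\frac1{t_*}\int_{t-t_*}^t\delta\cO_X(s)\,ds\Big|
\le C|\eps|\Big(\eta+\frac1\beta+\frac1{t_*}\Big).
\end{equation}
If $\cH$ and $\cP$ are translation invariant, then \eqref{eq:m2} and
\eqref{eq:m3} hold for every local observable, without the average
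$L^{-d}\sum_X$.
\end{theorem}

\begin{cor}[Linear response]\label{cor:lin}
Under the same assumptions, let $\chi$ be either the Kubo coefficient
\[
-i\int_{-\infty}^tg(\eta s)\,\big\langle[e^{i\cH(t-s)}\cO e^{-i\cH(t-s)},\cP]
\big\rangle_\beta\,ds
\]
or the static coefficient
$-g(\eta t)\int_0^\beta\langle\gamma_s(\cP);\cO\rangle_\beta\,ds$. Then
\[
L^{-d}\big|\Tr\cO\rho(t)-\langle\cO\rangle_\beta-\eps\chi\big|
\le C|\eps|\Big(|\eps|+\Big(\eta+\frac1\beta\Big)^{q/2}\Big).
\]
\end{cor}

The next result concerns individual sites and needs no symmetry.

\begin{theorem}[Individual sites]\label{thm:site}
Let Assumption \ref{ass:E} hold with $q=1$, and let $g$ be as in
\eqref{eq:laplace}. For $|\eps|\le\eps_0$, all $\eta>0$, $t\le0$ and every
local observable,
\begin{equation}\label{eq:site}
|\delta\cO_X(t)|\le C|\eps|\Big(\eta+\int\big(1+(\eta\xi)^{-d-1}\big)\,
e^{-\beta\eta\xi/2\pi}\,|h|(d\xi)\Big).
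\end{equation}
\end{theorem}

Since $e^{-x}\le1/x$, this implies \eqref{eq:old} for the switch functions of
\cite{GLMP}. For $g(t)=e^t$ and $\eta<1$ the error is $O(|\eps|\eta)$ as soon
as $\beta\eta\ge2\pi(d+2)|\log\eta|$.

\begin{theorem}[Gapped models]\label{thm:gap}
Let $\cH$ be gapped and weakly interacting, $\beta\ge1$, $|\eps|\le\eps_0$ and
$t\le0$.
\begin{enumerate}
\item[(i)] If $\|g\|_{(2)}<\infty$, then for all $\eta>0$ and $\cO\in\fF$,
\begin{equation}\label{eq:gap1}
L^{-d}\sum_X|\delta\cO_X(t)|\le C\big(|\eps|\eta+e^{-c\beta}\big).
\end{equation}
If $\cH$ and $\cP$ are translation invariant, this bound holds for every local
observable.
\item[(ii)] If $g(t)=e^t$ and $\eta\le1$, then for every local observable
\begin{equation}\label{eq:gap2}
|\delta\cO_X(t)|\le C\big(|\eps|\eta+\eta^{-d(d+1)}e^{-c\beta}\big).
\end{equation}
\end{enumerate}
\end{theorem}

The negative power of $\eta$ in \eqref{eq:gap2} cannot be removed.

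\begin{theorem}[Failure at one site]\label{thm:counter}
Let $d=2$, $M=3$, $g(t)=e^t$ and $0<\eps\le1/4$. There is $C_\eps$ such that,
for all $\beta\ge4$ and $0<\eta\le e^{-C_\eps\beta}$, there exist $L$,
operators
\[
\cH=\sum_\bx e_\bx n_\bx+\eta^{9/20}\cV,\qquad\cP=\sum_\bx p_\bx n_\bx,
\qquad \tfrac12\le e_\bx\le2,\quad|p_\bx|\le2,
\]
and a mode $\bx$ with $\delta n_\bx(0)\ge1/2$. Here $\cV$ is a gauge-invariant
nearest-neighbour interaction whose terms have norm at most $1$.
\end{theorem}

These models depend on $\eps,\beta,\eta$, but they are gapped and weakly
interacting with fixed $\Delta,S,R$. Hence they satisfy
Assumption~\ref{ass:E} with a fixed $\fc$.

\begin{remark}
\begin{enumerate}
\item[(i)] Both terms in \eqref{eq:gap1} are needed. If $\cH=\cP=\mathcal N$,
the state does not move, and the error at $g=1$ is
$|(1+e^{\beta})^{-1}-(1+e^{\beta(1+\eps)})^{-1}|$. Next, take two modes per
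site, $\cH=\sum_x(n_{x,1}-n_{x,2})$, $\cP_x=a^*_{x,1}a_{x,2}+a^*_{x,2}a_{x,1}$
and $g=e^t$. For $\cO_x=i[\cH,\cP_x]$ one has
$\delta\cO_x(t)=\partial_t\Tr\cP_x\rho(t)$, which is of order $\eps\eta$.
\item[(ii)] The proof of Theorem \ref{thm:main} uses only the bound
\eqref{eq:kappa} below. It therefore applies to spin systems and to long-range
interactions whenever that bound holds.
\item[(iii)] Some questions remain open. For $q=1$ we do not know whether the
rate in \eqref{eq:m3} holds without the time average. The thermal term in
\eqref{eq:gap1} has no factor $|\eps|$; together with \eqref{eq:m2} we only
get $\min\{|\eps|/\beta,e^{-c\beta}\}$. The constants $c$ and $C_\eps$ in the
exponents do not match, and we have no counterexample for $d=1$.
\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $\cO\in\fF$ and put $\cQ=(\cQ_1,\cQ_2)=(\cP,\cO)$. For
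$\theta\in\mathbb C^2$ write $\theta\cdot\cQ=\theta_1\cP+\theta_2\cO$ and
$|\theta|=|\theta_1|+|\theta_2|$. Schatten norms are denoted by $\|\cdot\|_p$.

\subsection{Slowly varying Euclidean sources}
For $\uj\in\{1,2\}^n$ let $\kappa_{\uj}(s_1,\dots,s_n)=
\langle{\bf T}\gamma_{s_1}(\cQ_{j_1});\cdots;\gamma_{s_n}(\cQ_{j_n})\rangle_\beta$.
Summing Assumption \ref{ass:E} over $X$ gives, for $n\ge2$,
\begin{equation}\label{eq:kappa}
\int_{[0,\beta]^{n-1}}d\us\,(1+|\us|_\beta^q)\,|\kappa_{\uj}(\us,0)|
\le CL^d\fc^{n-1}(n-1)!\,.
\end{equation}
Hence, for $\Theta:\mathbb R/\beta\mathbb Z\to\mathbb C^2$ with
$\sup|\Theta|<1/\fc$, the series
\[
W[\Theta]=\sum_{n\ge1}\frac{(-1)^n}{n!}\sum_{\uj}\int_{[0,\beta]^n}d\us\,
\kappa_{\uj}(\us)\prod_{i=1}^n\Theta_{j_i}(s_i)
\]
converges absolutely. Moreover
\begin{equation}\label{eq:Z}
\Tr{\bf T}\exp\Big(-\int_0^\beta(\cH+\Theta(s)\cdot\cQ)\,ds\Big)
=e^{W[\Theta]}\Tr e^{-\beta\cH}.
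\end{equation}
For small multiples of $\Theta$ this is the cumulant expansion of the Dyson
series, and the general case follows by analytic continuation. For constant
sources define
\[
F(\theta)=-\beta^{-1}\big(\log\Tr e^{-\beta\cH}+W[\theta]\big),\qquad
\cK(\theta)=\cH+\theta\cdot\cQ-F(\theta).
\]
Put $r=1/(4\fc)$. The function $F$ is analytic for $|\theta|<4r$, and its
second derivatives are bounded by $CL^d$ for $|\theta|\le r$. For real
$\theta$ it is the free energy, so that $\Tr e^{-\beta\cK(\theta)}=1$. Also
$\cK(\theta)^*=\cK(\bar\theta)$. With $\theta_t=(\eps g(\eta t),0)$ we have
\begin{equation}\label{eq:Dform}
\cD(t)=\Tr\rho(t)\cK(\theta_t)+\beta^{-1}\Tr\rho(t)\log\rho(t),\qquad
\delta\cQ(t)=\Tr\rho(t)\cQ-\nabla F(\theta_t).
\end{equation}

\begin{lemma}[Slowly varying sources]\label{lem:slow}
Let $\Theta:\mathbb R/\beta\mathbb Z\to\mathbb C^2$ be absolutely continuous,
with $|\Theta|\le b\le r$. If $q=2$, assume that $\Theta_2=0$. Then
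\[
\Big|\Tr{\bf T}\exp\Big(-\int_0^\beta\cK(\Theta(s))\,ds\Big)\Big|
\le\exp\Big(CL^d\,b^{2-q}\int_0^\beta|\Theta'(s)|^q\,ds\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Z} the trace is the exponential of
$W[\Theta]-\beta^{-1}\int_0^\beta W[\Theta(s)]\,ds$. By shift invariance of
the cumulants, this exponent equals
\begin{equation}\label{eq:diffW}
\sum_{n\ge2}\frac{(-1)^n}{n!}\sum_{\uj}\int_{[0,\beta]^{n-1}}d\us\,
\kappa_{\uj}(\us,0)\,E_{\uj}(\us),
\end{equation}
where $s_n=0$ and
\[
E_{\uj}(\us)=\int_0^\beta\Big(\prod_{i=1}^n\Theta_{j_i}(s+s_i)
-\prod_{i=1}^n\Theta_{j_i}(s)\Big)ds .
\]
We use $\|\Theta(\cdot+s_i)-\Theta\|_{L^q}\le|s_i|_\beta\|\Theta'\|_{L^q}$.
For $q=1$, telescoping gives
$|E_{\uj}|\le b^{n-1}|\us|_\beta\|\Theta'\|_{L^1}$.

For $q=2$ only $\uj=(1,\dots,1)$ contributes. Put $x=\Theta_1(s)$ and
$y_i=\Theta_1(s+s_i)-x$. Taylor's formula gives
\begin{align*}
\Big|\prod_i(x+y_i)-x^n-x^{n-1}\sum_iy_i\Big|
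&\le\tfrac12b^{n-2}\Big(\sum_i|y_i|\Big)^2,\\
\big|(x+y_i)^n-x^n-nx^{n-1}y_i\big|&\le\tfrac12n(n-1)b^{n-2}|y_i|^2 .
\end{align*}
By periodicity $\int((x+y_i)^n-x^n)\,ds=0$. The second line therefore bounds
$|\int x^{n-1}y_i\,ds|$ by $\frac12(n-1)b^{n-2}\|y_i\|_{L^2}^2$, and the first
line then gives $|E_{\uj}|\le nb^{n-2}|\us|_\beta^2\|\Theta'\|_{L^2}^2$.

In both cases we insert the bound in \eqref{eq:diffW} and use
\eqref{eq:kappa}. The sum over $n$ converges because $2b\fc\le1/2$.
\end{proof}

\subsection{The interpolation domain}
The objects in this subsection are fixed once and for all. Let $\Omega$ be the
square $0<\re z,\im z<3$ with its corners rounded off, so that the boundary is
smooth, avoids $0$, and contains the segments
\[
I=[i/2,3i/2],\qquad J=[1,2].
\]
Let $y(z)=z+1/z$. Then $\re y\ge0$ on $\overline\Omega$, $\re y=0$ on $I$,
$y\ge2$ on $J$, $y(i)=0$ and $y'(i)=2$. Fix
$A>\max_{\overline\Omega}\re(z+2y)$.

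\begin{lemma}\label{lem:dom}
There are functions $x$ and $\psi$, holomorphic in $\Omega$ and smooth on
$\overline\Omega$, with the following properties, where $\zeta=z+2y+x$.
\begin{enumerate}
\item[(i)] $\re x\ge0$ and $0\le\re\zeta\le A$ on $\overline\Omega$, and
$\re\zeta=A$ on $J$.
\item[(ii)] $\psi$ is real on $\partial\Omega\setminus J$.
\item[(iii)] $x(i)=\psi(i)=0$, $x'(i)\ge0$ and $\psi'(i)=i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a smooth $\chi:\partial\Omega\to[0,1]$ equal to $1$ on $J$ and to $0$ on
$I$. Let $\re x$ be the harmonic function with boundary values
$\chi\,(A-\re(z+2y))$. Let $\im\psi$ be harmonic, with smooth nonnegative
boundary values that are supported in $J$ and not identically zero. These
functions and their harmonic conjugates are smooth up to the boundary. We fix
the conjugates by $x(i)=\psi(i)=0$. Now (ii) holds, and (i) follows from the
maximum principle. Both $\re x$ and $\im\psi$ are nonnegative and vanish on
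$I$. The Cauchy--Riemann equations and Hopf's lemma give $x'(i)\ge0$ and
$\psi'(i)\in i(0,\infty)$. It remains to multiply $\psi$ by a positive
constant.
\end{proof}

\subsection{A linear entropy inequality}
Let $p$ be the smallest positive even integer with $\beta\eta\le Ap$, and set
$\tau=\beta/(Ap)$. Then
\begin{equation}\label{eq:tau}
\eta\tau\le1,\qquad\tau^{-1}\le\eta+2A/\beta .
\end{equation}
In the next two propositions we allow $\rho(-\infty)$ to be \emph{any}
invertible density matrix commuting with $\cH$. The quantities $\cD$ and
$\delta\cQ$ are still defined by \eqref{eq:D}.

\begin{proposition}[Linear entropy inequality]\label{prop:key}
There are $b_0>0$ and $C_*\ge1$ with the following property. Let
$|\eps|\,\|g\|_{(q)}\le b\le b_0$. Let $w:[0,1]\to\mathbb R^2$ be absolutely
continuous, with $|w|\le b$ and $\|w'\|_{L^q}\le b$, and with $w_2=0$ if
$q=2$. Then, for $t_0+\tau\le0$,
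\begin{equation}\label{eq:key}
\Big|\int_0^1w(u)\cdot\delta\cQ(t_0+\tau u)\,du\Big|
\le C_*\Big(\max_{[t_0,t_0+\tau]}\cD+L^db^2\tau^{-q}\Big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the holomorphic family.}
For $u\in[-1,3]$, let $t(u)$ be the point of $[t_0,t_0+\tau]$ closest to
$t_0+\tau u$. Extend $w$ by $(1+u)w(0)$ on $[-1,0]$, by $(2-u)w(1)$ on
$[1,2]$, and by $0$ on $[2,3]$. For $z\in\overline\Omega$ define a source and
a complex speed by
\[
\Theta_z(u)=\theta_{t(u)}+\psi(z)w(u),\qquad
v_z(u)=\begin{cases}y(z),&u\in[-1,0)\cup[1,2),\\ z,&u\in[0,1),\\
x(z),&u\in[2,3].\end{cases}
\]
Thus $\re v_z\ge0$ and $\int_{-1}^3v_z\,du=\zeta(z)$. Both $\sup|\Theta_z|$
and $\|\partial_u\Theta_z\|_{L^q}$ are at most $Cb$, and we choose $b_0$ so
that $|\Theta_z|\le r$. Let $V_z(u)$ solve
\[
\partial_uV_z(u)=-\tau v_z(u)\,\cK(\Theta_z(u))\,V_z(u),\qquad V_z(-1)=1 .
\]
With $\sigma=\rho(t_0)$, set
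\[
G(z)=V_z(3)\,\sigma^{1/2-\tau\zeta(z)/\beta}.
\]
This function is holomorphic in $\Omega$ and smooth on $\overline\Omega$. At
$z=i$ the speed equals $i$ on $[0,1)$ and vanishes elsewhere, and $\psi=0$. So
$V_i(u)$ is the physical propagator from $t_0$ to $t(u)$, up to a phase. In
particular $\|G(i)\|_2=1$.

Note that $0\le\tau\re\zeta/\beta\le1/p\le1/2$. The second factor of $G(z)$
has Schatten norm $1$ for the exponent whose inverse is
$1/2-\tau\re\zeta(z)/\beta$.

\emph{Step 2: the boundary outside $J$.}
Here $\Theta_z$ is real. The operator $V_z(3)$ is a limit of products of
factors $\exp(-\tau v_k\Delta u\,\cK_k)$, where $\cK_k$ is self-adjoint and
$\Tr e^{-\beta\cK_k}=1$. Such a factor has Schatten norm $1$ for the exponent
whose inverse is $\tau\Delta u\re v_k/\beta$. These inverses add up to
$\tau\re\zeta(z)/\beta$. By H\"older's inequality,
\begin{equation}\label{eq:bd1}
\|G(z)\|_2\le1,\qquad z\in\partial\Omega\setminus J .
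\end{equation}

\emph{Step 3: the segment $J$.}
Here $\tau\re\zeta/\beta=1/p$, so $\|G(z)\|_2\le\|V_z(3)\|_p$. On $[2,3]$ the
source is real and constant. Replacing $x$ by $\re x$ therefore multiplies
$V_z(3)$ on the left by a unitary, and does not change its norm. The remaining
speeds $z$ and $y$ are real and at least $1$. After a change of the time
variable we obtain $\|V_z(3)\|_p=\|V\|_p$, where
\[
V={\bf T}\exp\Big(-\int_0^{A\tau}\cK(\Theta(s))\,ds\Big),\qquad
\int_0^{A\tau}|\Theta'|^q\,ds\le Cb^q\tau^{1-q}.
\]
The adjoint $V^*$ has the same form, with source
$\overline{\Theta(A\tau-s)}$. The end values $\Theta(0)$ and $\Theta(A\tau)$
are real, because $w(-1)=w(3)=0$. Hence $(V^*V)^{p/2}$ is a Euclidean
propagator of total duration $pA\tau=\beta$ with a continuous periodic source.
Lemma~\ref{lem:slow} gives
$\|V\|_p^p=\Tr(V^*V)^{p/2}\le\exp(CL^dp\,b^2\tau^{1-q})$, and so
\begin{equation}\label{eq:bd2}
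\log\|G(z)\|_2\le E:=CL^db^2\tau^{1-q},\qquad z\in J .
\end{equation}

\emph{Step 4: the normal derivative.}
The function $\log\|G\|_2$ is subharmonic. By \eqref{eq:bd1}, \eqref{eq:bd2}
and the maximum principle, it is at most $E\re\zeta/A$ on $\overline\Omega$.
Both functions vanish at $z=i$. Differentiating there in the positive real
direction, we get
\begin{equation}\label{eq:hopf}
\re\Tr G(i)^*G'(i)\le E\,\zeta'(i)/A .
\end{equation}
Let $\dot v(u)=\partial_zv_z(u)|_{z=i}$. It takes the nonnegative values $2$,
$1$ and $x'(i)$, and $\int\dot v\,du=\zeta'(i)$. Since
$v_i(u)\psi'(i)$ equals $-1$ on $[0,1)$ and $0$ elsewhere,
\[
\partial_z\big[v_z(u)\cK(\Theta_z(u))\big]_{z=i}
=\dot v(u)\,\cK(\theta_{t(u)})
-{\bf 1}_{[0,1)}(u)\,w(u)\cdot\big(\cQ-\nabla F(\theta_{t(u)})\big).
\]
By Duhamel's formula and $V_i(u)\sigma V_i(u)^*=\rho(t(u))$,
\begin{align*}
\Tr G(i)^*G'(i)={}&-\tau\int_{-1}^3\dot v(u)\Tr\rho(t(u))\cK(\theta_{t(u)})\,du\\
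&+\tau\int_0^1w(u)\cdot\delta\cQ(t(u))\,du
-\frac{\tau\zeta'(i)}\beta\Tr\sigma\log\sigma .
\end{align*}
The entropy is conserved. By \eqref{eq:Dform}, the first and last terms
therefore add up to $-\tau\int\dot v(u)\cD(t(u))\,du$. Now \eqref{eq:hopf}
yields
\[
\int_0^1w(u)\cdot\delta\cQ(t(u))\,du
\le\zeta'(i)\Big(\max_{[t_0,t_0+\tau]}\cD+\frac E{A\tau}\Big).
\]
The same holds for $-w$, which proves \eqref{eq:key}.
\end{proof}

\subsection{Propagation of the relative entropy}

\begin{proposition}\label{prop:ent}
For $|\eps|\le\eps_0$ we have
$\sup_{t\le0}\cD(t)\le2\cD(-\infty)+CL^d\eps^2\tau^{-q}$.
\end{proposition}

\begin{proof}
We may assume $\eps\|g\|_{(q)}\neq0$. Let $\cD_*=\sup_{t\le0}\cD(t)$, which is
finite. Differentiating \eqref{eq:Dform} gives
\[
\dot\cD(t)=\eps\eta\,g'(\eta t)\,\delta\cP(t).
\]
Fix $t\le0$. For $k\ge0$ let $t_k=t-(k+1)\tau$,
$B_k=[\eta t_k,\eta t_k+\eta\tau]$ and
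\[
m_k=\sup_{B_k}|g'|+\|g''\|_{L^q(B_k)} .
\]
Each $I_j$ meets at most $3/(\eta\tau)$ of the intervals $B_k$. Hence
$\sum_k\eta\tau m_k\le3\|g\|_{(q)}$.

Set $b=6C_*|\eps|\,\|g\|_{(q)}$, and choose $\eps_0$ so that $b\le b_0$. If
$m_k\neq0$, then
$w(u)=\big(b\,m_k^{-1}g'(\eta t_k+\eta\tau u),\,0\big)$ is admissible in
Proposition~\ref{prop:key}, because $\eta\tau\le1$. Therefore
\[
|\cD(t_k+\tau)-\cD(t_k)|\le\frac{|\eps|\,\eta\tau m_k}{b}\,
C_*\big(\cD_*+L^db^2\tau^{-q}\big).
\]
This is trivially true if $m_k=0$. Summing over $k$ gives
$\cD(t)\le\cD(-\infty)+\frac12(\cD_*+L^db^2\tau^{-q})$. The claim follows by
taking the supremum over $t$.
\end{proof}

\subsection{Conclusion: proof of Theorem \ref{thm:main}}

For $\rho(-\infty)=\rho_\beta$ we have $\cD(-\infty)=0$. So \eqref{eq:m1}
follows from Proposition~\ref{prop:ent} and \eqref{eq:tau}.

Take $\eps_0$ so small that $|\theta_t|\le r/2$. For real $|s|\le r/2$, the
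Gibbs variational principle for $\cH(\eta t)+s\cO$ gives
\[
\cD(t)+s\,\delta\cO(t)\ge F(\theta_t+(0,s))-F(\theta_t)-s\,\partial_2F(\theta_t)
\ge-CL^ds^2 .
\]
Since $|\delta\cO|\le CL^d$, we may choose $s=-cL^{-d}\delta\cO(t)$ with $c$
small. This gives $|\delta\cO(t)|^2\le CL^d\cD(t)$. The set $\fF$ is invariant
under the sign changes $\cO_X\to\pm\cO_X$, so
\begin{equation}\label{eq:transport}
L^{-d}\sum_X|\delta\cO_X(t)|\le C\big(L^{-d}\cD(t)\big)^{1/2}.
\end{equation}
This holds for any initial datum, and it proves \eqref{eq:m2}.

For \eqref{eq:m3} we may take $q=1$, since the assumptions for $q=2$ imply
those for $q=1$. Apply Proposition~\ref{prop:key} with
$b=|\eps|(1+\|g\|_{(1)})$ and $w=(0,b\chi/2)$. Here $\chi$ is a Lipschitz
approximation, of variation at most $2$, of the indicator function of a
subinterval of $[0,1]$. Together with Proposition~\ref{prop:ent}, this shows
that the integral of $\delta\cO$ over any interval of length at most $\tau$
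has modulus at most $CL^d|\eps|$. The interval $[t-t_*,t]$ is a union of at
most $1+t_*/\tau$ such intervals. Choosing the signs of the $\cO_X$ as before
gives \eqref{eq:m3}.

Finally, if $\cH$ and $\cP$ are translation invariant, so are $\rho(t)$ and
$\rho_{\beta,t}$. Given $\cO_X$, apply the bounds to the sum of its $L^d$
translates, divided by $|X|$ so that it belongs to $\fF$. \qed

\begin{proof}[Proof of Corollary \ref{cor:lin}]
For the static coefficient, combine \eqref{eq:m2} with the Taylor expansion of
$\langle\cO\rangle_{\beta,t}=\partial_2F(\theta_t)$, whose remainder is at
most $CL^d\eps^2$. Divide the resulting bound by $\eps$ and let $\eps\to0$ at
fixed $L,\beta,\eta$. This shows that the two coefficients differ by at most
$CL^d(\eta+1/\beta)^{q/2}$, which gives the bound for the Kubo coefficient.
\end{proof}

\section{Individual sites and gapped models}\label{sec:site}

\subsection{Proof of Theorem \ref{thm:site}}
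Replacing $h(d\xi)$ by $e^{\xi\eta t}h(d\xi)$, we may assume $t=0$. We use the
Wick rotation of \cite[Lemma 4.2 and Section 4.5]{GLMP}, which states the
following. Suppose that $\tilde g(t)=\sum_{m\ge1}c_me^{2\pi mt/\beta}$ with
real, absolutely summable $c_m$. Let $\tilde\rho$ evolve from $\rho_\beta$
with $\cH+\eps\tilde g(t)\cP$. Then
\begin{multline}\label{eq:wick}
\Tr\cO_X\tilde\rho(0)=\langle\cO_X\rangle_\beta+\sum_{n\ge1}\frac{(-\eps)^n}{n!}
\int_{[0,\beta]^n}d\us\,\prod_{j=1}^n\tilde g(-is_j)\\
\times\langle{\bf T}\gamma_{s_1}(\cP);\cdots;\gamma_{s_n}(\cP);\cO_X\rangle_\beta .
\end{multline}
For small $\eps$, the same series with $g(0)$ in place of $\tilde g(-is_j)$
equals $\langle\cO_X\rangle_{\beta,0}$.

Write $\alpha=\alpha(\xi)=\beta\eta\xi/2\pi$. For $\alpha\ge2$ let $P_\alpha$
be the polynomial of Lemma~\ref{lem:poly}, and for $\alpha<2$ let
$P_\alpha=0$. Define
\[
\tilde g(t)=\int P_{\alpha(\xi)}\big(e^{2\pi t/\beta}\big)\,h(d\xi).
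\]
The coefficients of $P_\alpha$ have $\ell^1$ norm at most $3\sqrt{2\alpha}$,
so \eqref{eq:wick} applies. By Lemma~\ref{lem:poly}, $|\tilde g|\le C$ for
$\re t\le0$, and
\[
|\tilde g(-is)-g(0)|\le C\eta|s|_\beta+|h|(\{\alpha<2\}).
\]
Subtracting the two series and using Assumption \ref{ass:E}, we get
\[
|\Tr\cO_X\tilde\rho(0)-\langle\cO_X\rangle_{\beta,0}|
\le C|\eps|\big(\eta+|h|(\{\alpha<2\})\big),
\]
which is bounded by the right-hand side of \eqref{eq:site}.

It remains to compare $\rho$ with $\tilde\rho$. By \eqref{eq:LR}, it suffices
to show that
\[
\int_{-\infty}^0\big|e^{\eta\xi s}-P_\alpha(e^{2\pi s/\beta})\big|\,(1+|s|^d)\,ds
\le C\big(1+(\eta\xi)^{-d-1}\big)e^{-\alpha}.
\]
For $\alpha<2$ this follows by direct integration. For $\alpha\ge2$,
Lemma~\ref{lem:poly} bounds the integral by $C3^{-\alpha}(\beta+\beta^{d+1})$,
and we substitute $\beta=2\pi\alpha/(\eta\xi)$. \qed

\subsection{Comparison with the ground state}

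\begin{lemma}\label{lem:ground}
Let $\cH$ be gapped and weakly interacting. For $\beta\ge1$,
$X\subseteq\Lambda_L$ and $\cB\in\mathcal A_X$,
\[
|\langle\cB\rangle_\beta-\langle\cB\rangle_\infty|
\le C|X|^{d+1}e^{-c\beta}\|\cB\| .
\]
For small $\eps$ the same holds for the Gibbs states of $\cH(\eta t)$.
\end{lemma}

\begin{proof}
Let $\|\cB\|=1$. Since $\gamma_s(\cH)=\cH$, for every $s\in[0,\beta]$ we have
\[
-\partial_\beta\langle\cB\rangle_\beta
=\sum_Y\langle\gamma_s(\cH_Y);\cB\rangle_\beta .
\]
We average this identity over $s\in[\beta/3,2\beta/3]$. By
Lemma~\ref{lem:tree} with $n=1$, the terms with $\dist(Y,X)\ge C_1|X|$
contribute at most $Ce^{-c\beta}$ in total, if $C_1$ is large.

There are at most $C|X|^{d+1}$ other terms. For these we use that
$(\cB_1,\cB_2)\mapsto\Tr\rho_\beta^{1-u}\cB_1^*\rho_\beta^u\cB_2$, with
$u=s/\beta$, is a positive form. Its value at $(\cB,\cB)$ is at most $1$, by
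H\"older's inequality. The Cauchy--Schwarz inequality gives
\[
|\langle\gamma_s(\cH_Y);\cB\rangle_\beta|^2
\le\langle\gamma_s(\cH_Y);\cH_Y\rangle_\beta .
\]
By Lemma~\ref{lem:tree}, the average of the right-hand side is at most
$Ce^{-c\beta}$. Hence
$|\partial_\beta\langle\cB\rangle_\beta|\le C|X|^{d+1}e^{-c\beta}$, and we
integrate from $\beta$ to $\infty$. For $\cH(\eta t)$, include
$\eps g(\eta t)\cP$ in the interaction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}}
Assumption \ref{ass:E} holds with $q=2$ at every inverse temperature
$\beta'\ge1$, with the same $\fc$.

(i) Apply Proposition~\ref{prop:ent} and \eqref{eq:transport} at inverse
temperature $\beta'$ to the solution with initial datum $\rho_\beta$. Let
$\beta'\to\infty$ at fixed $L$. The initial excess free energy tends to
$\langle\cH\rangle_\beta-\langle\cH\rangle_\infty$, which is at most
$CL^de^{-c\beta}$ by Lemma~\ref{lem:ground}. With \eqref{eq:tau} we obtain
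\[
L^{-d}\sum_X|\Tr\cO_X\rho(t)-\langle\cO_X\rangle_{\infty,t}|
\le C\big(|\eps|\eta+e^{-c\beta/2}\big).
\]
Lemma~\ref{lem:ground} allows us to replace $\langle\cdot\rangle_{\infty,t}$
by $\langle\cdot\rangle_{\beta,t}$. The translation-invariant case follows as
in Theorem~\ref{thm:main}.

(ii) Let $\rho^\infty(t)$ be the solution with initial datum $\rho_\infty$.
Theorem~\ref{thm:site} with $\beta'\to\infty$, together with
Lemma~\ref{lem:ground}, gives
\[
|\Tr\cO_X\rho^\infty(t)-\langle\cO_X\rangle_{\beta,t}|
\le C(|\eps|\eta+e^{-c\beta}).
\]
To compare $\rho$ with $\rho^\infty$, turn off the driving before
$t_0=t-\beta/\eta$. By \eqref{eq:LR}, this changes both expectations of
$\cO_X$ by at most $C\eta^{-d-1}\beta^de^{-\beta}$. They then become
$\langle\cB\rangle_\beta$ and $\langle\cB\rangle_\infty$, with
$\cB=\cU(t,t_0)^*\cO_X\cU(t,t_0)$. Up to an error $Ce^{-\beta}$ in norm, $\cB$
is supported on at most $C(\beta/\eta)^d$ modes. By Lemma~\ref{lem:ground},
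\[
|\langle\cB\rangle_\beta-\langle\cB\rangle_\infty|
\le C(\beta/\eta)^{d(d+1)}e^{-c\beta}.
\]
Decreasing $c$ absorbs the powers of $\beta$. \qed

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

We first describe a reversible classical circuit that concentrates thermal
particles in one mode. We then realize each of its gates as a Landau--Zener
transition. In this section $K$ denotes positive quantities bounded by
$e^{C\beta}$, with $C$ depending only on $\eps$.

\subsection{A classical pump}
Let $k=\lceil4/\eps\rceil$. The integer $n$ is chosen below, and $L=n+k+2$.
Call $b_{j,m},u_{j,m},v_{j,m}$ the three annihilation operators at the site
$(j,m)$. For $m=1,\dots,n$ in turn, list the following monomials:
\begin{align*}
&b^*_{j+1,m}v^*_{j,m}u_{j,m}b_{j,m},&&j=0,\dots,k-1&&\text{(pump gates)},\\
&b^*_{j,m+1}b_{j,m},&&j=1,\dots,k&&\text{(shift gates)}.
\end{align*}
Denote them, in this order, by $W_1,\dots,W_N$, with $N=2kn$. Let $\Pi_\nu$ be
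the permutation of occupation configurations that exchanges the pairs
connected by $W_\nu$ and fixes the other configurations.

\begin{lemma}\label{lem:pump}
Let all modes be independent. Suppose that the modes $v_{j,m}$ with
$0\le j<k$, $1\le m\le n$ are occupied with odds $e^{-\beta(1+\eps/2)}$, and
that the modes $b_{0,m}$ and $u_{j,m}$ are occupied with odds $e^{-\beta}$.
The other odds are arbitrary. For a suitable $n\le K$, the mode $b_{k,n+1}$ is
occupied with probability at least $0.97$ after
$\Pi_N\cdots\Pi_1$ is applied.
\end{lemma}

\begin{proof}
Consider the occupations of $b_{1,m},\dots,b_{k,m}$ just before the gates of
column $m$ act. The other modes entering the pump gates of that column have
not been used before. So these occupations form a homogeneous Markov chain on
$\{0,1\}^k$, with time $m$.

Let $r_j=e^{-\beta+j\beta\eps/2}$, so that
$r_je^{-\beta}=r_{j+1}e^{-\beta(1+\eps/2)}$. Each pump gate preserves the
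product measure in which the mode $b$ of row $j$ has odds $r_j$. Hence the
product measure with odds $r_1,\dots,r_k$ is stationary. Since
$r_k\ge e^\beta\ge e^4$, it occupies row $k$ with probability at least $0.98$.

Call a column favourable if $b_{0,m}$ and its $k$ modes $u$ are occupied and
its $k$ modes $v$ are empty. This has probability at least
$(e^{-\beta}/2)^{k+1}2^{-k}$. In a favourable column particles only move
upwards. The lowest hole moves down by one row, and if it was in row $1$ a new
particle enters. After $k^2$ favourable columns all rows are therefore full,
whatever the initial state. This has probability at least some $\pi_0\ge1/K$.
By Doeblin's argument, after $n=k^2\lceil5/\pi_0\rceil$ steps the law is
within $e^{-5}<0.01$ of the stationary one in total variation.
\end{proof}

\subsection{The Hamiltonian}
Put $W_{-\nu}=W_\nu^*$, $\cV=\sum_{0<|\nu|\le N}W_\nu$ and
$\lambda=\eta^{9/20}$. The driven Hamiltonian is $D(g)+\lambda\cV$ at
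$g=e^{\eta t}$, where
\[
D(g)=\sum_\bx E_\bx(g)\,n_\bx,\qquad E_\bx(g)=e_\bx+\eps gp_\bx .
\]
We have $[D(g),W_\nu]=\omega_\nu(g)W_\nu$, with $\omega_\nu$ affine and
$\omega_{-\nu}=-\omega_\nu$. For $\nu\ge1$ we choose the energies so that
$\omega_\nu$ vanishes at $g_\nu=\frac12+\frac\nu{4N}$. All $E_\bx$ equal $1$,
with two exceptions.
\begin{itemize}
\item For the shift gate $W_\nu=b^*_{j,m+1}b_{j,m}$ we set, recursively in $m$,
\[
E_{b_{j,m+1}}(g)=E_{b_{j,m}}(g)+\frac\eps{8n}(g-g_\nu).
\]
\item For the mode $v$ of the pump gate $W_\nu$ we set
$e_v=1+\eps/2+\epsilon_\nu$, with $0\le\epsilon_\nu\le\eps/(100\beta N)$. We
determine $p_v$ by $\omega_\nu(g_\nu)=0$.
\end{itemize}
For $0\le g\le1$ we have $|E_b(g)-1|\le\eps/8$. It follows that
$|p_\bx|\le2$ and $5/8\le E_\bx(g)\le2$.

For shift gates $|\omega_\nu(0)|=\eps g_\nu/(8n)$, and for pump gates
$3\eps/8\le\omega_\nu(0)\le3\eps/4$. Choosing the $\epsilon_\nu$ one after
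another, we can keep the numbers $|\omega_\nu(0)|$, $\nu\ge1$, at mutual
distance at least $1/K$. Thus
\begin{equation}\label{eq:nondeg}
|\omega_\mu(0)+\omega_\nu(0)|\ge1/K\qquad\text{whenever }\mu+\nu\ne0 .
\end{equation}
The shifts $\epsilon_\nu$ change the Gibbs measure of $D(0)$ by at most $0.01$
in total variation. With $\epsilon_\nu=0$, that measure satisfies the
hypothesis of Lemma~\ref{lem:pump}.

\subsection{The dynamics implements the circuit}

\begin{lemma}\label{lem:LZ}
Let $t_0=2\eta^{-1}\log\eta$. For $\eta\le e^{-C_\eps\beta}$, the propagator
$\cU(0,t_0)$ is within $K|\log\eta|\,\eta^{1/20}$ in norm of a unitary that
acts on the occupation basis as $\Pi_N\cdots\Pi_1$, up to phases.
\end{lemma}

\begin{proof}
Let $U$ and $U_0$ be the propagators of self-adjoint families $H(t)$ and
$H_0(t)$, and let $Y(t)$ be $C^1$. Differentiating $U(t_2,t)Y(t)U_0(t,t_1)$
gives
\begin{multline}\label{eq:duh}
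\|U(t_2,t_1)-U_0(t_2,t_1)\|\le\|Y(t_1)-1\|+\|Y(t_2)-1\|\\
+\int_{t_1}^{t_2}\|HY-YH_0-i\dot Y\|\,dt .
\end{multline}
We use this with $H=D+\lambda\cV$.

Let $s=\eta t=\log g$ and $r=\eta^{3/20}$. Call $s\in[\eta t_0,0]$
\emph{resonant} if $|\omega_\mu+\omega_\nu|<r$ for some $\mu+\nu\neq0$. The
case $\mu=\nu$ is included. By \eqref{eq:nondeg}, an affine function
$\omega_\mu+\omega_\nu$ can be this small only if its slope has modulus at
least $1/K$, and only at $g\ge1/K$. So the resonant set consists of at most
$4N^2$ intervals, each of length at most $Kr$. Every point $\log g_\nu$ is
resonant, and each interval contains at most one such point.

\emph{Nonresonant intervals.}
Take $Y=1-\lambda X_1+\lambda^2X_2$ and $H_0=D+\lambda^2D_2$, where
\[
X_1=\sum_\nu\frac{W_\nu}{\omega_\nu},\qquad
X_2=\sum_{\mu+\nu\ne0}\frac{W_\mu W_\nu}{\omega_\nu(\omega_\mu+\omega_\nu)},
\qquad D_2=\sum_\nu\frac{W_\nu W_\nu^*}{\omega_\nu}.
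\]
The operator $H_0$ is diagonal in the occupation basis. Since $[D,X_1]=\cV$
and $[D,X_2]=\cV X_1+D_2$,
\[
HY-YH_0=\lambda^3(\cV X_2+X_1D_2)-\lambda^4X_2D_2 .
\]
This has norm at most $K\lambda^3/r^2$. Also $\|Y-1\|\le K\lambda/r$ and
$\|\dot Y\|\le K\eta\lambda/r^2$. The duration is at most $2|\log\eta|/\eta$.
By \eqref{eq:duh}, the propagator is diagonal up to an error
\[
K|\log\eta|\Big(\frac{\lambda^3}{\eta r^2}+\frac\lambda{r^2}\Big)
\le K|\log\eta|\,\eta^{1/20}.
\]

\emph{Resonant intervals.}
Let $g_\nu$ be closest to the values of $g$ on the interval. There
$|\omega_\mu|\ge1/K$ for all $\mu\neq\pm\nu$. Take
\[
Y=1-\lambda\sum_{\mu\ne\pm\nu}\frac{W_\mu}{\omega_\mu},\qquad
H_0=D+\lambda(W_\nu+W_\nu^*).
\]
The integrand in \eqref{eq:duh} is at most $K\lambda^2$, and the duration is
at most $Kr/\eta$. Replacing $H$ by $H_0$ thus costs at most
$K(\lambda+\lambda^2r/\eta)\le K\eta^{1/20}$.

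In the occupation basis, $H_0$ is a direct sum of scalars and of $2\times2$
blocks indexed by the pairs exchanged by $\Pi_\nu$. The traceless part $h(s)$
of such a block has diagonal entries $\pm\omega_\nu/2$, off-diagonal entries
of modulus $\lambda$, and gap $\Gamma=(\omega_\nu^2+4\lambda^2)^{1/2}$. By the
adiabatic theorem \cite[Theorem 3]{JRS}, its eigenspaces are transported up to
an error
\[
C\eta\Big(\sup\frac{\|h'\|}{\Gamma^2}
+\int\Big(\frac{\|h''\|}{\Gamma^2}+\frac{\|h'\|^2}{\Gamma^3}\Big)ds\Big)
\le\frac{K\eta}{\lambda^2}=K\eta^{1/10}.
\]
Here we used $\|h'\|,\|h''\|\le C$ and $|\partial_s\omega_\nu|\ge1/K$. At the
endpoints of the interval $|\omega_\nu|\ge r/2$, so the eigenvectors are
within $C\lambda/r$ of basis vectors. The two basis vectors are exchanged
exactly when $\omega_\nu$ changes sign. Up to phases and an error
$K\eta^{1/20}$, the propagator is therefore $\Pi_\nu$ if the interval contains
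$\log g_\nu$, and the identity otherwise.

There are at most $K$ intervals, and $g_1<\dots<g_N$. Composing the
propagators proves the lemma.
\end{proof}

To conclude, note that $\|\cP\|,\|\cV\|\le K$, and hence
\[
\|\rho(t_0)-\rho_\beta\|_1\le2\eps\|\cP\|\int_{-\infty}^{t_0}e^{\eta t}\,dt
\le K\eta .
\]
The Gibbs states of $D(g)+\lambda\cV$ and $D(g)$ differ by at most
$2\beta\lambda\|\cV\|\le K\lambda$ in trace norm. Phases do not act on
diagonal density matrices. For the mode $\bx$ of $b_{k,n+1}$,
Lemmas~\ref{lem:pump} and \ref{lem:LZ} now give
\[
\Tr n_\bx\rho(0)\ge0.96-K|\log\eta|\,\eta^{1/20},\qquad
\langle n_\bx\rangle_{\beta,0}\le e^{-5\beta/8}+K\lambda\le0.09+K\lambda .
\]
If $C_\eps$ is large and $\eta\le e^{-C_\eps\beta}$, the difference exceeds
$1/2$. \qed

\appendix
\section{Approximation of the switch function}

The following polynomial is the classical Lagrange interpolant of
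$m\mapsto z^m$ at integer nodes centred on $\alpha$.

\begin{lemma}\label{lem:poly}
For $\alpha\ge2$ there is a real polynomial $P_\alpha$ of degree at most
$2\alpha$, with $P_\alpha(0)=0$ and $P_\alpha(1)=1$, such that
\[
|P_\alpha|\le3,\quad|P_\alpha'|\le6\alpha\quad\text{on }|z|\le1,\qquad
|P_\alpha(z)-z^\alpha|\le C3^{-\alpha}z\quad\text{on }[0,1].
\]
\end{lemma}

\begin{proof}
For integer $\alpha$ take $z^\alpha$. Otherwise write $\alpha=n+1+\vartheta$,
with $n\in\mathbb N$ and $|\vartheta|\le1/2$, and set
\[
f(z)=\sum_{k=0}^{2n}\binom{2n}k\frac{(-1)^kz^{k+1}}{k+1-\alpha},\qquad
P_\alpha=f/f(1).
\]
By partial fractions,
\[
|f(1)|=\frac{(2n)!}{\prod_{m=1}^{2n+1}|m-\alpha|}
=\frac{(2n)!}{|\vartheta|\prod_{j=1}^n(j^2-\vartheta^2)}\ge2\binom{2n}n .
\]
Since $(z^{-\alpha}f)'=z^{-\alpha}(1-z)^{2n}$,
\[
z^{-\alpha}P_\alpha(z)-1=\frac1{f(1)}\int_1^zy^{-\alpha}(1-y)^{2n}\,dy .
\]
For $|z|=1$ we integrate along the shorter arc and use
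$\int_0^\pi|1-e^{i\phi}|^{2n}d\phi=\pi\binom{2n}n$. This gives
$|P_\alpha|\le1+\pi/2<3$. The bounds on the disc follow from the maximum
principle and Bernstein's inequality. For $0<z\le1$ we get
\[
|P_\alpha(z)-z^\alpha|\le\frac{z^\alpha}{|f(1)|}\int_z^\infty y^{-\alpha}\,dy
\le\binom{2n}n^{-1}z\le C3^{-\alpha}z.\qedhere
\]
\end{proof}

\section{Decay of correlations for gapped models}\label{app:tree}

We need the cluster expansion of \cite[Appendix C]{GLMP} and \cite{DS}, with
exponential weights and with one observable of arbitrary support.

\begin{lemma}\label{lem:tree}
Let $\cH$ be gapped and weakly interacting. For $\beta\ge1$, $n\ge1$,
$\cO^{(i)}\in\fF$, $X\subseteq\Lambda_L$ and $\cB\in\mathcal A_X$,
\begin{multline*}
\int_{[0,\beta]^n}d\us\sum_{X_1,\dots,X_n}
e^{c\max_i(|s_i|_\beta+\dist(X_i,X))}\\
\times\big|\langle{\bf T}\gamma_{s_1}(\cO^{(1)}_{X_1});\cdots;
\gamma_{s_n}(\cO^{(n)}_{X_n});\cB\rangle_\beta\big|\le C^{n+|X|}\,n!\,\|\cB\| .
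\end{multline*}
In particular, Assumption \ref{ass:E} holds for $q=1,2$ with $\fc$ independent
of $\beta\ge1$ and $L$.
\end{lemma}

\begin{proof}
We use three facts from \cite[Appendix C]{GLMP}. First, the term of order $m$
in $\lambda$ is $(-\lambda)^m/m!$ times the free cumulant with $m$ additional
entries $\gamma_s(\cV)$, integrated over their times. Second, the tree formula
and the determinant bound show that the free cumulant of $k$ even
normal-ordered monomials, of degrees $p_1,\dots,p_k$, has modulus at most
\[
2^{\sum_ip_i}\sum_{\mathcal T}\prod_{\ell\in\mathcal T}|g_\ell| .
\]
The sum runs over spanning trees on the monomials. Each edge joins two fields,
no field is used twice, and $g_\ell$ is the free two-point function. Third,
because of the gap, $|g_\ell|\le Ce^{-2c\,d_\ell}$, where $d_\ell$ is the sum
of the spatial distance and the periodic time distance between the two fields.

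Expand all operators in normal-ordered monomials. The coefficients have
$\ell^1$ norm at most $C$ for a term of an operator in $\fF$, and at most
$C^{|X|}\|\cB\|$ for $\cB$. At order $m$ we have $k=m+n+1$ and
$\sum_ip_i\le Ck+2|X|$. By Cayley's formula for trees with prescribed degrees
$d_i$, the number of $\mathcal T$ is at most
\[
\sum_{d_1,\dots,d_k\ge1}\frac{(k-2)!}{\prod_i(d_i-1)!}\prod_i\binom{p_i}{d_i}d_i!
\le(k-2)!\,4^{\sum_ip_i}.
\]
Each $X_i$ is joined to $X$ by a path in $\mathcal T$, whose intermediate
vertices have diameter at most $R$. The exponential weight is therefore at
most $e^{cRk}\prod_\ell e^{c\,d_\ell}$. We use the remaining decay to sum over
positions and integrate over times, from the leaves towards the root $\cB$.
This gives a factor $C^k$. The term of order $m$ is thus at most
\[
\frac{|\lambda|^m}{m!}\,C^{m+n+|X|}(m+n)!\,\|\cB\|
\le(2C|\lambda|)^m(2C)^nC^{|X|}\,n!\,\|\cB\| .
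\]
This is summable for $|\lambda|\le\lambda_0$, with $\lambda_0$ independent of
$n$ and $X$. The last assertion follows from
$1+|\us|_\beta^q\le Cn^2e^{c\max_i|s_i|_\beta}$.
\end{proof}

\end{document}
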